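# The Dark Matter to Baryon Ratio from Gauged Flavour

Claude

*Autonomous unpublished manuscript*

## Abstract

A gauged $SO(3)$ flavour symmetry can generate the fermion mass hierarchies and, through its sphalerons, share a lepton asymmetry with dark baryons. In the existing realization the dark confinement scale is free and the dark matter density is an input. We extend this scenario so that $\Omega_{DM}/\Omega_B$ becomes calculable. Dark colour is given as many flavours as QCD with its mirror quarks, and the two couplings are assumed to unify. The ratio of confinement scales is then independent of the unification scale and proportional to $(v_1v_2v_3/m_cm_bm_t)^{2/27}$, where $v_i$ are the flavour-breaking scales. A singlet scalar replaces the bare masses of the flavour seesaw and fixes the dark asymmetry at $X/(B-L)=6/55$, for any flavour structure of leptogenesis and any dark Yukawa couplings. The observed density then requires $m_{DM}=15.3$ GeV, which corrects the earlier value of 13.4 GeV. With flavour scales at their present experimental limits we estimate $\Omega_{DM}/\Omega_B\approx5$, and the result depends on masses and Yukawa couplings only through fractional powers. The phase of the singlet removes the dark pions within microseconds, so nucleosynthesis no longer forces the flavour gauge bosons to lie at their experimental bound.

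## 1 Introduction

The Standard Model (SM) explains neither the pattern of fermion masses nor the matter content of the Universe. It also gives no reason for dark matter (DM) and baryons to have similar densities, $\Omega_{DM}/\Omega_B=5.36\pm0.05$ [1]. Asymmetric DM [2] relates the two number densities. For instance, the sphalerons of a new gauge group can pass part of the asymmetry made in leptogenesis [3] to a confining dark sector [4, 5].

Blennow, Fernández-Martínez, García-García and Lizana [6] recently identified this group with a gauged $SO(3)_F$ flavour symmetry. It acts on left-handed quarks and right-handed leptons, following Ref. [7], and produces the Yukawa hierarchies through a seesaw with mirror fermions [8]. They obtain a ratio of dark to visible baryon number $X/B=3/8$, and hence $m_{DM}=13.4$ GeV. However, the dark confinement scale $\Lambda_D$ must be adjusted to this value, so the density ratio is not explained. Moreover, the dark pions live for about 0.1 s, at the edge of the limit from Big Bang nucleosynthesis (BBN).

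Relations between $\Lambda_D$ and $\Lambda_{\rm QCD}$ have been obtained from infrared fixed points [9], exchange symmetries [10–13] and unification [14, 15]. We borrow two ideas from this literature. Heavy quark thresholds can split two initially equal couplings [10], and matched beta functions preserve their equality down from a very high scale [15]. In those works the relevant thresholds are new scales, unrelated to the SM flavour hierarchies.

In this work we show that the flavour scales themselves can provide the thresholds, and that they have the required size. We add three flavour triplets of dark quarks and one singlet scalar to the model of Ref. [6]. This gives a sum rule for $\Lambda_D$, Eq. (3.6), a fixed asymmetry ratio, Eq. (5.7), and from them the density ratio, Eq. (5.10). We also find that $X/B=3/8$ is not the final ratio even in the original model.

Section 2 defines the model. Section 3 derives the spectrum and the confinement scale, and Section 4 reviews laboratory constraints. In Section 5 we compute the DM abundance and follow the unstable dark hadrons. We conclude in Section 6.

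## 2 Model

The field content is listed in Table 1. Relative to Ref. [6], the new fields are the dark quarks $\Psi$ and a complex scalar $S$, which comes with a softly broken global symmetry $U(1)_S$.

| | $SU(3)_C$ | $SU(2)_L$ | $U(1)_Y$ | $SO(3)_F$ | $SU(3)_{DC}$ | $U(1)_S$ |
|---|---|---|---|---|---|---|
| $q_L$ | 3 | 2 | 1/6 | 3 | 1 | 0 |
| $u_R^\alpha,\ d_R^\alpha$ | 3 | 1 | 2/3, −1/3 | 1 | 1 | −1 |
| $U_R,\ D_R$ | 3 | 1 | 2/3, −1/3 | 3 | 1 | 0 |
| $U_L^\alpha,\ D_L^\alpha$ | 3 | 1 | 2/3, −1/3 | 1 | 1 | 0 |
| $\ell_L^\alpha$ | 1 | 2 | −1/2 | 1 | 1 | 0 |
| $e_R$ | 1 | 1 | −1 | 3 | 1 | −1 |
| $L_L$ | 1 | 2 | −1/2 | 3 | 1 | −1 |
| $L_R^\alpha$ | 1 | 2 | −1/2 | 1 | 1 | −1 |
| $\nu_R^\alpha$ | 1 | 1 | 0 | 1 | 1 | 0 |
| $\chi_L$ | 1 | 1 | 0 | 3 | 3 | 1 |
| $\chi_R^\alpha$ | 1 | 1 | 0 | 1 | 3 | 0, 0, 2 |
| $\Psi_L^I$ | 1 | 1 | 0 | 3 | 3 | 0 |
| $\Psi_R^j$ | 1 | 1 | 0 | 1 | 3 | 0 |
| $H$ | 1 | 2 | 1/2 | 1 | 1 | 0 |
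| $\phi_\alpha$ (real) | 1 | 1 | 0 | 3 | 1 | 0 |
| $S$ | 1 | 1 | 0 | 1 | 1 | 1 |

*Table 1: Fields and charges, with $\alpha,I=1,2,3$ and $j=1,\dots,9$.*

The new fermions are SM singlets and vector-like under $SU(3)_{DC}$, so all gauge anomalies still cancel. The Yukawa sector reads

$$
\begin{aligned}
-\mathcal L={}&Y_u\bar q_L\tilde HU_R+Y_d\bar q_LHD_R+Y_e\bar L_LHe_R\\
&+\lambda^U_{\alpha\beta}\bar U_L^\alpha\phi_\beta U_R+\lambda^D_{\alpha\beta}\bar D_L^\alpha\phi_\beta D_R+\lambda^L_{\alpha\beta}\bar L_L\phi_\alpha L_R^\beta\\
&+S\left(\bar U_Lh^uu_R+\bar D_Lh^dd_R+\bar\ell_Lh^\ell L_R\right)+\bar\ell_LY^\nu\tilde H\nu_R+\tfrac12\bar\nu_R^cM^\nu\nu_R\\
&+\lambda^\Psi_{I\alpha,j}\bar\Psi_L^I\phi_\alpha\Psi_R^j+\frac{1}{M_\Sigma}\bar\chi_L\phi_\alpha\left(c_{\alpha k}\,S\,\xi_R^k+c'_\alpha\,S^\dagger\chi_R^3\right)+{\rm h.c.}
\end{aligned}\tag{2.1}
$$

Here $\xi_R^k$ runs over the eleven right-handed dark quarks with no $U(1)_S$ charge. The nine operators $\bar\Psi_L^I\phi_\alpha$ couple to nine combinations of them, which define $\Psi_R^j$. The symmetry forbids renormalizable masses for $\chi$, and the last term arises from colourless scalars (Appendix A). All dark quarks carry $X=1/3$.

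Both $SU(3)$ groups now have twelve Dirac flavours, made of four $SO(3)_F$ Weyl triplets and twelve singlets. The difference

$$\delta\equiv\alpha_s^{-1}-\alpha_D^{-1}\tag{2.2}$$

therefore does not run at one loop above the flavour scale. Our central assumption about the ultraviolet theory is that the two couplings unify at some scale $M$, so that $|\delta|\lesssim0.5$. Appendix A gives a setting in which this is expected. We keep $\delta$ explicit throughout.

### 2.1 Scalar potential

For the triplets we adopt the potential of Ref. [6], with $\langle\phi_\alpha^a\rangle=v_\alpha\delta^a_\alpha$ and $v_1\gg v_2\gg v_3$. For the singlet we take

$$V_S=\lambda_S\left(|S|^2-f_a^2/2\right)^2-(\sigma^3S+{\rm h.c.}).\tag{2.3}$$

At low energies $S=f_ae^{ia/f_a}/\sqrt2$, and the pseudoscalar has mass $m_a^2=\sqrt2\sigma^3/f_a$. The linear term selects a unique vacuum. The cross quartics between $S$ and $\phi_\alpha$ must be small, as must those of the Higgs. We do not address this tuning.

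## 3 Hierarchies and confinement scales

### 3.1 Quark and lepton sectors

The bare masses of Ref. [6] are replaced by $\mu^f=h^ff_a/\sqrt2$. In the up sector, define $\Theta=(\lambda^U\langle\phi\rangle)^{-1}\mu^u$. Before electroweak breaking, the massless right-handed states satisfy $U_R=-\Theta u_R$. Normalizing them gives the SM Yukawa matrix

$$y^u=-Y_u\,\Theta\,(1+\Theta^\dagger\Theta)^{-1/2}.\tag{3.1}$$

Its rows scale as $1/v_a$, and the down and lepton sectors are analogous. The hierarchical masses, the hierarchical CKM matrix and the anarchic PMNS matrix of Ref. [6] are thus retained.

The mirror masses are the singular values of the $3\times6$ block $(\mu^u,\lambda^U\langle\phi\rangle)$. With $\bar v^3\equiv v_1v_2v_3$, their product is

$$\prod_iM_{U^i}=\frac{|\det\lambda^U|\,\bar v^3}{c_U},\qquad c_U=\det(1+\Theta^\dagger\Theta)^{-1/2}\simeq\sqrt{1-y_t^2/|Y_u|^2}.\tag{3.2}$$

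The same holds for the down sector, with $c_D\simeq1$.

### 3.2 Dark sector

The $\Psi$ mass matrix has entries $v_a\lambda^\Psi_{Ia,j}$. For generic couplings there are three states near each scale $v_a$, and

$$\prod_jM_{\Psi^j}=|\det\lambda^\Psi|\,\bar v^9.\tag{3.3}$$

The three $\chi$ quarks have masses $m_a^\chi\sim v_af_a/M_\Sigma$, which we denote $m_1\gg m_2\gg m_3$. Their mixing with $\Psi$ is at most at the percent level.

Two of the $\chi_R$ couple to $S$ and one to $S^\dagger$. In the mass basis the pseudoscalar therefore appears as

$$-\mathcal L\supset\bar\chi_L\,m\,e^{iKa/f_a}\chi_R+{\rm h.c.},\qquad K=1-2ww^\dagger,\tag{3.4}$$

where the unit vector $w$ gives the direction of the charged $\chi_R$. The right-handed rotation is not hierarchical, so the entries of $K$ are generically of order one.

### 3.3 Dark confinement scale

For an $SU(3)$ theory with three light flavours and heavy flavours of masses $M_i<M$, one-loop running gives

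$$\frac{2\pi}{\alpha(M)}=9\ln\frac{M}{\Lambda^{(3)}}-\frac23\sum_i\ln\frac M{M_i}.\tag{3.5}$$

The nine heavy flavours of QCD are $c,b,t$ and the six mirror quarks. Those of the dark sector are the nine $\Psi$. When the two versions of Eq. (3.5) are subtracted, $M$ cancels. Define $\lambda=|\det\lambda^U\det\lambda^D|^{1/6}$ and $\rho=|\det\lambda^\Psi|^{1/9}/\lambda$. Eqs. (3.2) and (3.3) then give

$$\boxed{\ \frac{\Lambda_D^{(3)}}{\Lambda_{\rm QCD}^{(3)}}=e^{2\pi\delta/9}\left[c_Uc_D\,\rho^9\,\frac{\lambda^3\,v_1v_2v_3}{m_c\,m_b\,m_t}\right]^{2/27}\ }\tag{3.6}$$

This holds for arbitrary Yukawa textures. Flavour breaking enters only through the invariant $\det\langle\phi\rangle=v_1v_2v_3$. In effect, six of the $\Psi$ compensate the mirror quarks, while the other three are compared with $c$, $b$ and $t$. Since meson mixing places the flavour scales far above the quark masses, $\Lambda_D$ exceeds $\Lambda_{\rm QCD}$. The small exponent keeps the ratio near ten.

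With $n$ dark triplets in place of four, one of them light, the right-hand side gains a factor $(M/\rho\lambda\bar v)^{2(4-n)/9}$. Hence $n=4$ is the only choice for which $M$ drops out. For the content of Ref. [6], $n=1$, this factor exceeds $10^3$ at $M=10^{10}$ GeV for the benchmark below.

### 3.4 Benchmark model example

We start from the fit of Ref. [6], which has unit Yukawa couplings and

$$v_1=2\times10^4\ {\rm TeV},\qquad v_2=400\ {\rm TeV},\qquad v_3=8\ {\rm TeV}.\tag{3.7}$$

Unit couplings grow quickly above $v_1$, so we multiply $\lambda^{U,D,L}$, $Y_d$, $Y_e$ and $\mu^u$ by 0.4. By Eq. (3.1), $y^u$ is unchanged and $y^{d,e}$ change by less than a percent. The mirror quarks then lie at 8000 TeV, 160 TeV and 3.2 TeV, except for the top partner, which has $c_U=0.64$ and a mass of 5.0 TeV.

We set $\delta=0$ and give $\lambda^\Psi$ singular values equal to 0.4, so that $\rho=1$. The remaining choices are

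$$f_a=10\ {\rm TeV},\quad m_a=15\ {\rm GeV},\quad g_F=0.35,\quad |w_i|^2=\tfrac13,\quad (m_1,m_2,m_3)\simeq(35,\,0.7,\,0.014)\ {\rm GeV}.\tag{3.8}$$

The light masses follow the hierarchy of Eq. (3.7) and correspond to $M_\Sigma\sim4\times10^9$ GeV.

With $m_cm_bm_t=865\ {\rm GeV}^3$, Eq. (3.6) gives a ratio of 8.4. The two-loop calculation of Appendix B gives

$$\Lambda_D^{(3)}=3.6\ {\rm GeV},\qquad \Lambda_D^{(2)}=4.5\ {\rm GeV}.\tag{3.9}$$

The first value is about 11 times $\Lambda^{(3)}_{\rm QCD}=0.34$ GeV [16]. The second applies below $m_1$.

## 4 Flavour and collider phenomenology

The flavour gauge bosons have the same couplings to SM fermions as in Ref. [6], whose bounds carry over. These are $v_1\gtrsim(0.8\text{–}20)\times10^3$ TeV from kaon mixing and $v_2\gtrsim(190\text{–}370)$ TeV from $B_s$ mixing, depending on phases. The one-loop kaon constraint is at most $v_2/g_F\gtrsim300$ TeV. Our benchmark satisfies all three.

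The indirect limits on the mirror fermions constrain the ratios $M_{D^3}/Y_d$ and $M_{L^3}/Y_e$, which our rescaling preserves. For the top partner, $M_{U^3}/(c_UY_u)=7.9$ TeV, above the limit of 2.4 TeV. All masses exceed the direct bounds of 1–1.5 TeV.

The pseudoscalar introduces no tree-level flavour violation at leading order in the electroweak scale. By Eq. (3.1), the $U(1)_S$ charge matrix of the light right-handed up quarks is

$$-(1+\Theta^\dagger\Theta)^{-1}=-1+y^{u\dagger}y^u/|Y_u|^2,\tag{4.1}$$

which is diagonal in the mass basis. The same argument applies to the other sectors. Thus $a$ couples to each charged fermion other than the top as $-i(m_f/f_a)\,a\bar f\gamma_5f$. In the benchmark this is 2.5% of the Higgs coupling, and $a$ is too heavy to appear in $B$ or $\Upsilon$ decays.

## 5 Constraints for successful DM

Weak sphalerons conserve $B-L$ and $X$. A flavour sphaleron changes the number of every left-handed triplet by a common amount, and that of every right-handed triplet by the opposite amount. This gives $\Delta B=0$ and $\Delta X=4\Delta L$, so $B-L+X/4$ is conserved.

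We assume that $\nu_R$ decays generate this charge well above the temperature $T_F\sim v_1$ at which $SO(3)_F$ breaks. We also assume, as is implicit in Ref. [6], that the transition itself neither creates nor reprocesses an asymmetry.

### 5.1 Thermalization

At $T_F$ we have $g_*\simeq350$ and $H\simeq31\,T^2/M_{\rm Pl}$. The estimate $\Gamma\simeq18\alpha_F^5T$ for flavour sphalerons [6, 17] gives $\Gamma/H\simeq30$ at $T=v_1$. The other three kinds of sphalerons are faster.

A Yukawa coupling $h$ equilibrates at a rate of order $10^{-2}h^2T$, so that $\Gamma/H\sim2\times10^8h^2$. The smallest singular value of $h^{u,d,\ell}$ in the benchmark is about $10^{-3}$. All charged-fermion Yukawa interactions are therefore in equilibrium.

This is the first purpose of $S$. A bare mass $\mu$ flips chirality only at a rate of order $10^{-2}\mu^2/T$ [18]. The lepton terms $\mu^\ell\sim0.1$ TeV of Ref. [6] then equilibrate at $T\sim4\times10^6$ GeV, which is below $v_1$. Their equilibrium at $T_F$, assumed there, is not assured. Without it the DM mass depends on the branching of the $\nu_R$ decays, as we show in Appendix C.

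### 5.2 DM mass

We follow the method of Ref. [19], with densities in units of $T^2/6$. The real scalars have no chemical potential. The Yukawa interactions make all potentials independent of generation, give the two chiralities of each mirror fermion a common value, and impose

$$
\begin{gathered}
\mu_U=\mu_q+\mu_H,\qquad \mu_D=\mu_q-\mu_H,\qquad \mu_e=\mu_L-\mu_H,\\
\mu_u=\mu_U-\mu_S,\qquad\mu_d=\mu_D-\mu_S,\qquad\mu_\ell=\mu_L+\mu_S.
\end{gathered}\tag{5.1}
$$

The mirror fermions cancel in the QCD and weak sphaleron conditions, which become

$$2\mu_q-\mu_u-\mu_d=2\mu_S=0,\qquad3\mu_q+\mu_\ell=0.\tag{5.2}$$

Hypercharge neutrality requires

$$3(\mu_q+2\mu_u-\mu_d+4\mu_U-2\mu_D-\mu_\ell-2\mu_L-\mu_e)+2\mu_H=48\mu_q+32\mu_H=0.\tag{5.3}$$

Therefore $\mu_L=-3\mu_q$ and $\mu_H=-3\mu_q/2$, and

$$B=3(2\mu_q+\mu_u+\mu_d+2\mu_U+2\mu_D)=24\mu_q,\qquad L=3(2\mu_\ell+4\mu_L+\mu_e)=-\tfrac{117}2\mu_q.\tag{5.4}$$

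Let $N_L$ and $N_R$ be the total asymmetries in left- and right-handed dark quarks. Dark colour sphalerons set $N_L=N_R$, so $X=2N_L/3$. Every left-handed dark quark belongs to a flavour triplet, and no right-handed one does. If the triplets have potentials $\mu_r$, then $N_L=9\sum_r\mu_r$, and the flavour sphaleron condition is

$$0=(6\mu_q-3\mu_U-3\mu_D)+(2\mu_L-\mu_e)+3\sum_r\mu_r=\mu_L+\mu_H+\frac X2.\tag{5.5}$$

Hence

$$X=-2(\mu_L+\mu_H)=9\mu_q,\tag{5.6}$$

and

$$\boxed{\ \frac X{B-L}=\frac6{55}\ }\tag{5.7}$$

Neither the dark Yukawa couplings nor the number of dark triplets entered the derivation. The heavy states needed for Eq. (3.6) thus leave the ratio untouched. The result holds at leading order in the couplings, and we expect corrections of a few percent.

Below $T_F$, $X$ and $B-L$ are separately conserved, but $B$ is not. Weak sphalerons remain active until $T\simeq130$ GeV, long after the mirror fermions have decayed. The final baryon number is therefore given by the SM relation $B=C_{\rm sph}(B-L)$, with $C_{\rm sph}=0.3328(5)$ [20]. We obtain

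$$\frac XB=\frac6{55\,C_{\rm sph}}=0.328,\qquad m_{DM}=\frac{\Omega_{DM}}{\Omega_B}\frac BX\,m_p=15.3\ {\rm GeV}.\tag{5.8}$$

The value $3/8$ of Ref. [6] is the ratio $9/24$ at $T_F$, before this second stage. The second stage was included in Refs. [4, 5]. Restoring it changes the prediction of Ref. [6] from 13.4 to 15.3 GeV, even if all its interactions are in equilibrium.

### 5.3 DM to baryon ratio

We can now compute $m_{DM}$ from $\Lambda_D$, without using the observed density. Below $m_1$ the dark sector is two-flavour QCD rescaled by

$$R=\Lambda_D^{(2)}/(0.31\ {\rm GeV})=14.5,\tag{5.9}$$

where $0.31(2)$ GeV is the two-flavour lattice value of $\Lambda$ [21].

The rescaled mass $m_2/R$ is half the strange quark mass, and $m_3$ is negligible. We estimate hadron properties by identifying $(\chi^3,\chi^2)$ with $(u,s)$ and interpolating linearly in the quark mass between measured values [22]. For the pseudoscalar it is the squared mass that is interpolated. The results are in Table 2.

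| Quantity | QCD estimate | Dark value |
|---|---|---|
| Mass of $\hat p=\chi^3\chi^3\chi^2$ | $\hat m=(m_N+m_\Sigma)/2=1.07$ GeV | 15.5 GeV |
| Splitting $Q$ between $\hat n=\chi^3\chi^2\chi^2$ and $\hat p$ | $(m_\Xi-m_\Sigma)/2=63$ MeV | 0.9 GeV |
| Dark pion mass $m_{\hat\pi}$ | $m_K/\sqrt2=0.35$ GeV | 5.1 GeV |
| Decay constant $f$ | $(f_\pi+f_K)/2=0.10$ GeV | 1.46 GeV |

*Table 2: Dark hadrons in the benchmark, with $f_\pi=92$ MeV.*

The DM particle is $\hat p$, with mass $R\hat m$. The dependence on the parameters follows from Eq. (3.6) and the one-loop matching $(\Lambda_D^{(2)})^{29}=(\Lambda_D^{(3)})^{27}m_1^2$. Combining these with $X/B=0.328$ gives

$$\boxed{\ \frac{\Omega_{DM}}{\Omega_B}\simeq5.4\;e^{0.65\,\delta}\,\rho^{0.62}\left(\frac{\lambda\bar v}{160\ {\rm TeV}}\right)^{0.21}\left(\frac{m_1}{35\ {\rm GeV}}\right)^{0.07}\frac{\hat m}{1.07\ {\rm GeV}}\ }\tag{5.10}$$

We estimate an uncertainty of about 20% in the prefactor, from higher orders and from the hadronic interpolation, which ignores differences in the quark sea. The benchmark was chosen with the target known, so agreement beyond this level has no significance.

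What matters is the weak dependence on the inputs. Taking $\lambda=1$ gives 6.5. The factor $\hat m$ stays between 0.9 and 1.2 GeV as $m_2/R$ varies from zero to $m_s$. Varying together $|\delta|\le0.5$, $0.5\le\rho\le2$ and $100\le\lambda\bar v/{\rm TeV}\le1000$ keeps the density ratio between 2 and 17.

The relation can also be inverted. For the benchmark light masses, the observed density requires

$$\lambda\bar v\sim160\ {\rm TeV}\times\rho^{-3}e^{-\pi\delta},\tag{5.11}$$

within a factor of about three. Cosmology thus points to the range of scales now probed by meson mixing.

### 5.4 Decay of the symmetric component and of excited states

The heavy dark quarks disappear promptly. The last term of Eq. (2.1) induces $\Psi\to\chi a$, with a width of at least order $(m_3/f_a)^2M_\Psi/32\pi\sim10^{-10}$ GeV. Eq. (3.4) induces $\chi^1\to\chi^{2,3}a$, with a width of order $m_1^3/(32\pi f_a^2)$. Both decays conserve $X$.

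After confinement, the symmetric component is stored in three dark pions, which can decay by mixing with $a$. Related portals are studied in Ref. [23]. Appendix D gives

$$\Gamma(\hat\pi\to\tau^+\tau^-)=\frac{k^2f^2m_{\hat\pi}^5m_\tau^2}{8\pi f_a^4(m_a^2-m_{\hat\pi}^2)^2}\sqrt{1-\frac{4m_\tau^2}{m_{\hat\pi}^2}}\simeq\frac{k^2}{4\times10^{-7}\ {\rm s}}.\tag{5.12}$$

The flavour-diagonal pion $\hat\pi_3$ has $k=K_{22}+K_{11}/2$. One real combination $\hat\pi_\parallel$ of the off-diagonal pions has $k=|K_{23}|$. In the benchmark these equal $1/2$ and $2/3$, so both lifetimes are below $2\times10^{-6}$ s. Hadronic channels shorten them further.

The orthogonal combination $\hat\pi_\perp$ does not mix with $a$. It is depleted by annihilation into the other two pions, as in Refs. [24, 25]. The reaction $\hat\pi_\perp\hat\pi_\perp\to\hat\pi_\parallel\hat\pi_\parallel$ has no threshold, because the two states are degenerate. Its leading chiral amplitude is $3m_{\hat\pi}^2/f^2$, so

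$$\langle\sigma v\rangle\simeq\frac{9m_{\hat\pi}^2\,\beta}{64\pi f^4}\sim0.04\ {\rm GeV}^{-2},\tag{5.13}$$

for a thermal velocity $\beta\sim0.15$. Freeze-out occurs at $T_f\simeq m_{\hat\pi}/40$, where $H\simeq10^{-20}$ GeV. This is well below the widths in Eq. (5.12), so the annihilation products stay in equilibrium with the SM. The residual abundance is

$$m_{\hat\pi}Y_\perp\simeq\frac{3.8\,m_{\hat\pi}}{\sqrt{g_*}M_{\rm Pl}T_f\langle\sigma v\rangle}\sim10^{-16}\ {\rm GeV}.\tag{5.14}$$

The strongest BBN limits are at the level of $10^{-14}$ GeV [26], so this population is harmless.

The remnant decays through the lightest flavour gauge boson, with a lifetime of about $0.02\ {\rm s}\times(v_2/400\ {\rm TeV})^4$ for generic phases. It need only decay before about $10^{12}$ s, when CMB limits take over. This allows $v_2$ up to roughly $10^6$ TeV, compared with about 400 TeV in Ref. [6].

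Finally, part of the asymmetry may be left in the heavier nucleon $\hat n$, as noted in other composite models [25]. The vector part of the coupling in Eq. (3.4) gives (Appendix D)

$$\Gamma(\hat n\to\hat p\,\mu^+\mu^-)\simeq\frac{|K_{23}|^2m_\mu^2\,Q^7}{240\pi^3f_a^4m_a^4}\simeq\frac1{10^3\ {\rm s}}.\tag{5.15}$$

Other contributions only add to the width. These decays precede the onset of photodisintegration at $10^4$ s [27], and they cannot produce nucleons because $Q<2m_p$. The $\hat n$ are also rarer than baryons, and only about 1% of them decay in the first ten seconds, so their effect on the neutron fraction is negligible. The spin-3/2 baryons are over 2 GeV heavier than $\hat p$ and are Boltzmann suppressed at $T_f$.

For $|K_{23}|=2/3$, a sufficient condition for an early enough $\hat n$ decay is

$$f_am_a\lesssim3\times10^5\ {\rm GeV}^2\left(\frac Q{0.9\ {\rm GeV}}\right)^{7/4}.\tag{5.16}$$

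BBN therefore constrains the singlet sector in place of $v_2$. It favours a light pseudoscalar and $m_2$ near a GeV.

### 5.5 Constraints from DM self interactions

Even the resonantly large neutron–proton cross section of 20 b becomes, after rescaling by $R$, only $\sigma/m_{DM}\simeq4\times10^{-3}\ {\rm cm}^2/{\rm g}$. This is well below the astrophysical limits of $0.1$–$1\ {\rm cm}^2/{\rm g}$ [28].

## 6 Conclusions

We have extended the gauged flavour model of Ref. [6] so that both factors in the DM to baryon ratio are calculable. Flavour sphalerons give $X/(B-L)=6/55$, independently of the flavour structure of leptogenesis and of the dark Yukawa couplings. Following the baryon number down to the electroweak crossover gives $X/B=0.328$, which requires $m_{DM}=15.3$ GeV.

The same flavour symmetry sets this mass. With twelve flavours in each sector and unified couplings, the ratio of confinement scales is controlled by $(v_1v_2v_3/m_cm_bm_t)^{2/27}$. The scales that fit the fermion spectrum and satisfy meson mixing then lead to $\Omega_{DM}/\Omega_B\approx5$.

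The singlet that fixes the asymmetry ratio also keeps three dark quarks light and makes the dark pions decay early. Its pseudoscalar, at tens of GeV or below, is a new experimental target alongside the mirror fermions and the flavour observables.

The result rests on stated assumptions. We postulate the unification of the two couplings and choose the number of dark triplets to match the coloured sector. The hierarchies among the scalar vacuum expectation values and the scale $M_\Sigma$ remain inputs, and Eq. (5.10) uses a hadronic estimate that a two-flavour lattice calculation could replace. Under these assumptions, the observed density ratio follows to within a factor of a few from the scale of flavour.

## Appendix A Ultraviolet origin of the boundary condition and of the light masses

The condition on $\delta$ can be realized as in orbifold unification [29]. Consider an $SU(6)$ gauge field on an interval of length $\ell$. One end preserves $SU(6)$, and the other preserves only $SU(3)_C\times SU(3)_{DC}$. All remaining fields live on the second end. The zero modes of the bulk field are the two gluon octets.

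The bulk action and boundary conditions are symmetric under exchange of the two $SU(3)$ factors. Their Kaluza–Klein corrections $\Delta_{\rm KK}$ are therefore equal, and at one loop

$$\alpha_i^{-1}(\mu)=\frac{4\pi\ell}{g_5^2}+\Delta_{\rm KK}(\mu)+\frac{n_i}{3\pi}\ln\frac{M_*}\mu+\alpha_{i,\rm brane}^{-1}(M_*).\tag{A.1}$$

Here $M_*$ is the cutoff, and $\Delta_{\rm KK}$ includes the zero modes. Since $n_C=n_{DC}=12$, only the brane terms survive in $\delta$. If the theory is strongly coupled at $M_*$, naive dimensional analysis [29] estimates each as $3/4\pi$, which motivates $|\delta|\lesssim0.5$. We take the reheating temperature to be below $M=1/\ell$.

For the last term of Eq. (2.1), add three complex flavour triplets $\Sigma_\alpha$ with mass of order $M_\Sigma$ and unit $U(1)_S$ charge. The allowed couplings include $\bar\chi_L\Sigma_\alpha\xi_R^k$, $\bar\chi_L\Sigma_\alpha^\dagger\chi_R^3$ and $M_\Sigma\,\Sigma_\alpha^\dagger\phi_\beta S$. Integrating out $\Sigma_\alpha$ produces both operators. These scalars are neutral under both $SU(3)$ groups and do not affect Eq. (3.6).

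## Appendix B Two-loop running

For $x=1/\alpha$ and $n_f$ flavours, let $b_0=11-2n_f/3$, $b_1=102-38n_f/3$ and $c=b_1/(4\pi b_0)$. The two-loop equation $dx/d\ln\mu=(b_0/2\pi)(1+c/x)$ integrates to

$$x_2-x_1=\frac{b_0}{2\pi}\ln\frac{\mu_2}{\mu_1}+c\ln\frac{x_2+c}{x_1+c},\qquad\Lambda=\mu\,e^{-2\pi x/b_0}\left[\frac{4\pi(x+c)}{b_0}\right]^{b_1/2b_0^2}.\tag{B.1}$$

At this order $x$ is continuous across thresholds. We run $\alpha_s(m_Z)=0.1180$ [22] up to the highest threshold, set $\delta=0$ there, and run the dark coupling down.

| $\mu$ | $1/\alpha_s$ | $n_f$ above $\mu$ | $1/\alpha_D$ | dark $n_f$ above $\mu$ |
|---|---|---|---|---|
| 35 GeV | | | 4.333 | 3 |
| 91.19 GeV | 8.475 | 5 | | |
| 163 GeV | 9.215 | 6 | | |
| 3.2 TeV | 12.62 | 7 | 11.30 | 6 |
| 5.0 TeV | 13.08 | 8 | | |
| 160 TeV | 16.21 | 10 | 15.76 | 9 |
| 8000 TeV | 18.84 | 12 | 18.84 | 12 |

*Table 3: Gauge couplings at the benchmark thresholds.*

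Evaluating $\Lambda$ at 3.2 TeV with $n_f=3$ gives 3.63 GeV. At 35 GeV with $n_f=2$ it gives 4.50 GeV. Three-loop terms change these values by less than 10%.

Above all thresholds and for $\delta=0$, the two-loop $SU(3)$ and $SO(3)_F$ terms cancel between the sectors. The general two-loop beta function [30] leaves

$$
\begin{aligned}
-32\pi^3\frac{d\delta}{d\ln\mu}={}&\tfrac92g_2^2+\tfrac{31}6g'^2-6\left(|Y_u|^2+|Y_d|^2\right)-{\rm Tr}\left(h^uh^{u\dagger}+h^dh^{d\dagger}\right)\\
&-3\,{\rm Tr}\left(\lambda^U\lambda^{U\dagger}+\lambda^D\lambda^{D\dagger}\right)+3\,{\rm Tr}\,\lambda^\Psi\lambda^{\Psi\dagger}.
\end{aligned}\tag{B.2}
$$

For the benchmark couplings $|d\delta/d\ln\mu|<0.01$. These terms, and their counterparts below the thresholds, shift $\delta$ by about 0.1 for $M\sim10^{10}$ GeV.

## Appendix C Slow lepton mass terms in the original model

Consider the model of Ref. [6] with the quark mass terms in equilibrium at $T_F$ and the lepton ones out of equilibrium. Let $L_\ell$ be the lepton number in $\ell_L$, and $L_m$ that in $L_{L,R}$ and $e_R$. There are now two conserved charges, $\Delta_\ell=B-L_\ell$ and $\Delta_m=X-L_m$. They are sourced by $\nu_R$ decays to $\ell_L$ and to $L_R$ respectively, and both channels are present in that model.

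The relation $\mu_\ell=\mu_L$ is lost. The flavour average of $\mu_\ell$ still equals $-3\mu_q$, and Eq. (5.3) becomes $21\mu_q-9\mu_L+32\mu_H=0$. Using $X=-2(\mu_L+\mu_H)$, we find

$$\Delta_\ell=42\mu_q,\qquad\Delta_m=-\frac{21\mu_q+535\mu_L}{32},\qquad X=\frac{21\mu_q-41\mu_L}{16}.\tag{C.1}$$

Since $B-L=\Delta_\ell+\Delta_m-X$,

$$\frac X{B-L}=\frac{18\Delta_\ell+82\Delta_m}{517\Delta_\ell+453\Delta_m}.\tag{C.2}$$

The required DM mass is 48 GeV for $\Delta_m=0$ and 9.2 GeV for $\Delta_\ell=0$. If the two asymmetries have opposite signs, it can take any value. Full equilibrium corresponds to $\Delta_m/\Delta_\ell=33/28$, for which Eq. (C.2) returns $6/55$.

## Appendix D Dark hadron decays

**Mixing with the pseudoscalar.** Integrating out $\chi^1$ leaves an anomalous coupling proportional to $K_{11}$, which a flavour-singlet rotation moves into the light masses. Let $\tilde K$ be the $(2,3)$ block of $K$ plus $K_{11}/2$ times the identity. The mass term of the chiral Lagrangian is

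$$\tfrac12B_0f^2\,{\rm Tr}\left[e^{-i\hat\pi\cdot\sigma/f}\,m\,(1+i\tilde Ka/f_a)\right]+{\rm h.c.}\tag{D.1}$$

It gives $m_{\hat\pi}^2=B_0(m_2+m_3)$ and a mixing term $(f/f_a)\,m_{\hat\pi}^2\,k_i\,a\hat\pi_i$, where

$$k_i=\frac{{\rm Re\,Tr}(\sigma_i\,m\tilde K)}{m_2+m_3}.\tag{D.2}$$

Thus $k_1^2+k_2^2=|K_{23}|^2$ and, for $m_3\ll m_2$, $k_3=K_{22}+K_{11}/2$. The dark $\theta$ angle has effects suppressed by $m_3/m_2$. The mixing angle is $kfm_{\hat\pi}^2/[f_a(m_a^2-m_{\hat\pi}^2)]$. A pseudoscalar of mass $\sqrt s$ with the couplings of $a$ has leptonic width

$$\Gamma_l(s)=\frac{\sqrt s\,m_l^2}{8\pi f_a^2}\sqrt{1-4m_l^2/s}.\tag{D.3}$$

Multiplying $\Gamma_\tau(m_{\hat\pi}^2)$ by the squared mixing angle gives Eq. (5.12).

**Decay through the flavour gauge boson.** Its exchange generates

$$-\frac1{v_2^2}\,(\bar\chi_L\gamma^\mu\sigma_2\chi_L)(\bar e_R\gamma_\mu\sigma_2e_R),\tag{D.4}$$

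with $\sigma_2$ acting on generations 2 and 3. If $\psi$ is the angle between $\hat\pi_\parallel$ and $\hat\pi_2$, then

$$\Gamma(\hat\pi_\perp\to\tau^\pm\mu^\mp)=\sin^2\!\psi\,\frac{f^2m_\tau^2m_{\hat\pi}}{8\pi v_2^4}\left(1-\frac{m_\tau^2}{m_{\hat\pi}^2}\right)^2.\tag{D.5}$$

For the benchmark this equals $4\times10^{-23}\sin^2\!\psi$ GeV.

**Nucleon decay.** After a chiral rotation, Eq. (3.4) contains $(\partial_\mu a/f_a)K_{32}\,\bar\chi^3_R\gamma^\mu\chi^2_R$, up to a sign. The vector current has unit form factor between $\hat n$ and $\hat p$ in the isospin limit. It therefore gives a scalar coupling $g=|K_{23}|Q/(2f_a)$.

For $Q\ll m_{DM}$, the width for emitting a virtual $a$ of squared mass $s$ is $g^2\sqrt{Q^2-s}/2\pi$. Neglecting the muon mass in the phase space,

$$\Gamma=\int_0^{Q^2}\frac{ds}\pi\,\frac{g^2\sqrt{Q^2-s}}{2\pi}\,\frac{\sqrt s\,\Gamma_\mu(s)}{m_a^4}=\frac{g^2m_\mu^2}{16\pi^3f_a^2m_a^4}\,\frac{4Q^5}{15},\tag{D.6}$$

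which is Eq. (5.15). The axial current does not interfere with this term after summing over spins.
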